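\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
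\newcommand{\pred}{\operatorname{pred}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Cotype of Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A16, 46B07, 46B80, 46B85}
\keywords{Quasi-Banach space, Lipschitz-free $p$-space, cotype, Ribe's theorem}

\begin{abstract}
Starting from the tree formula of C\'uth and Raunig, we obtain a duality formula for the Lipschitz-free $p$-norm in terms of cuts. We use it to prove that for $0<p<1$ the space $\F_p(\MM)$ has cotype $2$ for every metric space $\MM$. It follows that Ribe's theorem fails for quasi-Banach spaces, even for Lipschitz isomorphisms: a separable $p$-Banach space of cotype $2$ can be Lipschitz isomorphic to a space containing $C[0,1]$.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of M.~Ribe \cite{Ribe}, the metric of a Banach space remembers its finite-dimensional subspaces: if two Banach spaces are uniformly homeomorphic, then each is crudely finitely representable in the other. In particular, cotype is a metric invariant, see \cite{MN} for its explicit metric description. In the same vein, a Banach space containing a bi-Lipschitz copy of $c_0$ contains the spaces $\ell_\infty^n$ uniformly \cite{HM}. Thus Lipschitz-free spaces do not have finite cotype in general. In fact, every separable Banach space is linearly isometric to a subspace of its own Lipschitz-free space \cite{GK}.

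The proofs of these results rest on local convexity, and one may ask what remains of them for $p$-Banach spaces with $0<p<1$. F.~Albiac and N.~Kalton \cite{AK} introduced the Lipschitz-free $p$-spaces $\F_p(\MM)$ and used them to find separable $p$-Banach spaces which are Lipschitz isomorphic but not linearly isomorphic. The theory was developed in \cite{AACD,AACD2,CR,AA,AABC}. The strongest structural result we know of is due to Albiac, Ansorena and C\'uth \cite{AAC}, who answered several questions from \cite{AABC}. They proved that if $\MM$ is a $q$-metric space with $q>p$, then $\F_p(\MM)$ has the Schur $p$-property, so it is $\ell_p$-saturated and contains no infinite-dimensional Banach space. Such statements do not restrict finite-dimensional subspaces; the $\ell_p$-sum of the spaces $\ell_\infty^n$ is $\ell_p$-saturated as well. This leaves two local problems. Can $\F_p(\MM)$ contain the spaces $\ell_\infty^n$ uniformly, as it does for $p=1$? Does Ribe's theorem hold for Lipschitz isomorphisms of $p$-Banach spaces? We have not seen them printed as numbered problems, but to our knowledge neither has been decided. Our main result answers the first one.

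\begin{thmx}[see Theorem~\ref{thm:cotype}]\label{thmx:cotype}
Let $0<p<q\leq 1$. For every $q$-metric space $\MM$, and in particular for every metric space, $\F_p(\MM)$ has cotype $2$ with a constant depending only on $p$ and $q$.
\end{thmx}

\noindent The answer to the second problem is then negative too.

\begin{thmx}[see Theorem~\ref{thm:ribe}]\label{thmx:ribe}
For every $p\in(0,1)$ there is a separable $p$-Banach space of cotype $2$ which contains every separable metric space isometrically and is Lipschitz isomorphic to a $p$-Banach space containing $C[0,1]$ as a complemented subspace.
\end{thmx}

The closest result in the locally convex setting is the recent preprint \cite{Universal}. There it is shown that Lipschitz-free spaces over snowflaked metric spaces have finite cotype, which gives a coarsely and uniformly universal Banach space of finite cotype. By \cite{HM}, those embeddings cannot be made bi-Lipschitz. Theorem~\ref{thmx:ribe} shows that for any $p<1$ one can have isometric embeddings together with the best possible cotype. We stress that Theorem~\ref{thmx:cotype} has the same range of exponents as \cite{AAC}. Our proof does not cover general $p$-metric spaces, that is, the case $q=p$.

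Our point of departure is the formula of M.~C\'uth and T.~Raunig \cite{CR}. It computes the norm of $\F_p(\MM)$ as a minimum over trees, where each edge carries the total mass lying behind it. Two of its features matter here. First, the coefficients do not depend on $p$ and are integers whenever the masses are. So a tree which is optimal for the exponent $1$ can be reused for the exponent $p$, and this places the $p$-norm between the transportation cost and the length of a connecting network (Lemma~\ref{lem:rounding}). Second, the coefficients are masses of \emph{sets}, which suggests cuts as a substitute for linear functionals. Theorem~\ref{thm:duality} confirms this. It recovers the $p$-norm, up to a constant, from weighted families of cuts, and its main part holds for vector-valued masses. Cotype then follows by applying the Paley--Zygmund inequality to each cut separately.

We borrow several devices from other areas. Dual systems of cuts and the truncated costs $\min\{|c|/t,1\}$ are standard in network design, see \cite{GW} and \cite{GE}. The telescoping in Proposition~\ref{prop:synthesis} is the usual passage from the $K$-method to the $J$-method of interpolation \cite{BL}. The random clusters in Lemma~\ref{lem:round} are those of \cite{CKR,FRT}, stopped at a random sample of points in the spirit of \cite{TZ}.

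Section~\ref{sec:prelim} fixes the notation and recalls the tree formula. Section~\ref{sec:duality} is devoted to the duality formula. Theorems~\ref{thmx:cotype} and~\ref{thmx:ribe} are deduced in Section~\ref{sec:cotype}, and Section~\ref{sec:open} lists what we could not decide.

\section{Preliminaries and notation}\label{sec:prelim}

All vector spaces are real. Let $p\in(0,1]$. A distance $d$ is a \emph{$p$-metric} if $d^p$ is a metric. For $p\leq q\leq 1$, every $q$-metric is a $p$-metric. A \emph{$p$-Banach space} is a complete quasi-normed space in which $\norm{x+y}^p\leq\norm{x}^p+\norm{y}^p$. A quasi-Banach space $X$ has \emph{cotype} $s\in[2,\infty)$ with constant $C$ if
\[
\Big(\sum_{i=1}^n\norm{x_i}^s\Big)^{1/s}\leq C\Big(\E\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|^2\Big)^{1/2},\qquad n\in\N,\ x_1,\ldots,x_n\in X,
\]
where $\varepsilon_i$ are independent uniformly distributed signs. A space $Y$ is \emph{crudely finitely representable} in $X$ if its finite-dimensional subspaces embed linearly into $X$ with uniformly bounded distortion. In that case $Y$ inherits the cotype of $X$.

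For a pointed $p$-metric space $(\MM,d,0)$, the space $\F_p(\MM)$ is a $p$-Banach space equipped with an isometry $\delta\colon\MM\to\F_p(\MM)$ such that $\delta(0)=0$ and $\delta(\MM)$ has dense linear span. Every Lipschitz map from $\MM$ into a $p$-Banach space which vanishes at $0$ factors through $\delta$ by a linear operator, whose norm is the Lipschitz constant of the map. We refer to \cite[Section 4]{AACD} for the construction. The following reduces our problem to finite spaces.

\begin{fact}[{\cite[Fact 1.1]{CR}}]\label{fact:finite}
Let $\MM$ be a pointed $p$-metric space and let $\mu$ be a linear combination of vectors $\delta(x)$ with $x$ in a finite set $F\ni0$. Then $\norm{\mu}_{\F_p(\MM)}$ is the infimum of $\norm{\mu}_{\F_p(\NN)}$ over finite sets $F\subset\NN\subset\MM$. The latter norms do not increase when $\NN$ grows.
\end{fact}

\begin{definition}
Let $\MM$ be a finite set and $E$ a normed space. A \emph{charge} is a function $\mu\colon\MM\to E$ with $\sum_x\mu(x)=0$. For $S\subset\MM$ we put $\mu(S):=\sum_{x\in S}\mu(x)$. A \emph{flow} $f$ is a finite family of \emph{edges} $e=(c_e,x_e,y_e)\in E\times\MM\times\MM$. Its \emph{boundary} is the charge
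\[
\partial f:=\sum_{e\in f}c_e(\one_{\{x_e\}}-\one_{\{y_e\}}).
\]
If $m$ is a function on $\MM\times\MM$, we write $m(e)$ for $m(x_e,y_e)$.
\end{definition}

For finite $\MM$ we identify a real charge $\mu$ with $\sum_x\mu(x)\delta(x)$; this is a linear bijection onto $\F_p(\MM)$. The $p$-triangle inequality gives
\begin{equation}\label{eq:flowBound}
\norm{\partial f}_{\F_p(\MM)}^p\leq\sum_{e\in f}|c_e|^pd(e)^p
\end{equation}
for every real flow $f$. Let $\TT(\MM)$ be the set of trees with vertex set $\MM$ rooted at $0$. For $T\in\TT(\MM)$ and $x\neq0$, let $\pred_T(x)$ be the predecessor of $x$ and let $V_x^T$ be the set of vertices of the subtree rooted at $x$. The flow with edges $(\mu(V_x^T),x,\pred_T(x))$, $x\neq0$, has boundary $\mu$. The tree formula says that one of these flows gives equality in \eqref{eq:flowBound}.

\begin{theorem}[C\'uth and Raunig, {\cite[Theorem 2.2]{CR}}]\label{thm:tree}
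Let $p\in(0,1]$ and let $(\MM,d,0)$ be a finite pointed $p$-metric space with at least two points. Then every real charge $\mu$ satisfies
\[
\norm{\mu}_{\F_p(\MM)}^p=\min_{T\in\TT(\MM)}\sum_{x\neq0}|\mu(V_x^T)|^p\,d(x,\pred_T(x))^p.
\]
\end{theorem}

\section{Duality formula for the Lipschitz-free \texorpdfstring{$p$}{p}-norm}\label{sec:duality}

Throughout this section $p\in(0,1)$, $(\MM,d,0)$ is a finite pointed $p$-metric space with at least two points, and $\sigma$ denotes the metric $d^p$. Our goal is Theorem~\ref{thm:duality}. We first introduce the quantities that appear in it.

\begin{notation}
A \emph{gauge} on a normed space $E$ is an even subadditive function $\omega\colon E\to[0,1]$ with $\omega(0)=0$. We use the gauges
\[
\omega_t(c):=\min\{\norm{c}/t,1\}\quad(t>0),\qquad \omega_0:=\one_{E\setminus\{0\}}.
\]
A \emph{cut system} is a function $w$ assigning a number $w(S)\geq0$ to each $S\subset\MM$. Given a cut system $w$, a gauge $\omega$ and a charge $\mu$, we put
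\begin{gather*}
D_w(x,y):=\sum_{S}w(S)\,|\one_S(x)-\one_S(y)|,\\
[w,\mu]_\omega:=\sum_Sw(S)\,\omega(\mu(S)),\qquad |\mu|_\omega:=\sum_x\omega(\mu(x)).
\end{gather*}
Finally, for $t>0$ we put
\begin{align*}
K_t(\mu)&:=\inf\Big\{\sum_{e\in f}\omega_t(c_e)\sigma(e)\colon \partial f=\mu\Big\},\\
L_t(\mu)&:=\sup\big\{[w,\mu]_{\omega_t}\colon D_w\leq\sigma\big\}.
\end{align*}
\end{notation}

Both $K_t$ and $L_t$ are even and subadditive in $\mu$, and nonincreasing in $t$.

\begin{theorem}\label{thm:duality}
Let $0<p<q\leq1$. There is $C=C(p,q)$ such that the following holds whenever $d$ is a $q$-metric.
\begin{enumerate}[(a)]
\item\label{it:vector} For every charge $\mu$ with values in any normed space,
\[
\int_0^\infty t^{p-1}K_t(\mu)\dd t\leq C\int_0^\infty t^{p-1}L_t(\mu)\dd t.
\]
\item\label{it:scalar} For every real charge $\mu$,
\[
p(1-p)\int_0^\infty t^{p-1}L_t(\mu)\dd t\leq\norm{\mu}_{\F_p(\MM)}^p\leq 36\,C\int_0^\infty t^{p-1}L_t(\mu)\dd t.
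\]
\end{enumerate}
\end{theorem}

The easy half of the duality is the following observation.

\begin{fact}\label{fact:weak}
For every cut system $w$, gauge $\omega$ and flow $f$ we have
\[
[w,\partial f]_\omega\leq\sum_{e\in f}\omega(c_e)D_w(e).
\]
In particular, $L_t\leq K_t$.
\end{fact}
\begin{proof}
We have $\partial f(S)=\sum_ec_e(\one_S(x_e)-\one_S(y_e))$, and so
\[
\omega(\partial f(S))\leq\sum_e\omega(c_e)\,|\one_S(x_e)-\one_S(y_e)|.
\]
Multiply by $w(S)$ and sum over $S$.
\end{proof}

Testing with one fixed flow shows that
\begin{equation}\label{eq:decay}
K_t(\mu)\leq a\min\{1,1/t\},\qquad t>0,
\end{equation}
for some $a$ depending on $\MM$ and $\mu$. Hence all the integrals above are finite. Testing with one cut $\{x\}$ shows that $K_t(\mu)>0$ if $\mu\neq0$.

In Subsection~\ref{subsec:synthesis} we bound the $p$-norm by the quantities $K_t$. In Subsection~\ref{subsec:clusters} we construct flows whose cost is controlled by cuts. The two parts are combined in Subsection~\ref{subsec:proof}.

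\subsection{Estimates coming from the tree formula}\label{subsec:synthesis}

The \emph{length} of a flow is $\len(f):=\sum_{e\in f}\sigma(e)$, regardless of its coefficients. For a real charge $\mu$, let $W(\mu)$ denote its norm in $\F_1(\MM,\sigma)$.

\begin{lemma}\label{lem:rounding}
If $f$ is a real flow and $\mu=\partial f$, then
\[
\norm{\mu}_{\F_p(\MM)}^p\leq3\,W(\mu)^p\len(f)^{1-p}.
\]
\end{lemma}
\begin{proof}
We may assume $\mu\neq0$. Put $\ell:=\len(f)$ and $h:=W(\mu)/\ell$. Round each coefficient of $f$ down to a multiple of $h$, and let $\mu'$ be the boundary of the resulting flow. Then $\mu'$ takes values in $h\Z$. By \eqref{eq:flowBound}, used with exponents $p$ and $1$,
\[
\norm{\mu-\mu'}_{\F_p(\MM)}^p\leq h^p\ell,\qquad W(\mu')\leq W(\mu)+h\ell=2h\ell.
\]
Theorem~\ref{thm:tree} for the metric $\sigma$ and the exponent $1$ provides $T\in\TT(\MM)$ with
\[
\sum_{x\neq0}|\mu'(V_x^T)|\,\sigma(x,\pred_T(x))\leq2h\ell.
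\]
Each $\mu'(V_x^T)$ lies in $h\Z$, so $|\mu'(V_x^T)|^p\leq h^{p-1}|\mu'(V_x^T)|$. Using the same tree with the exponent $p$, we get $\norm{\mu'}_{\F_p(\MM)}^p\leq2h^p\ell$. Thus $\norm{\mu}_{\F_p(\MM)}^p\leq3h^p\ell$.
\end{proof}

\begin{proposition}\label{prop:synthesis}
Let $\mu=(\mu_1,\ldots,\mu_n)$ be a charge with values in $\ell_2^n$. Then
\[
Q(\mu):=\Big(\sum_{i=1}^n\norm{\mu_i}_{\F_p(\MM)}^2\Big)^{p/2}\leq36\int_0^\infty t^{p-1}K_t(\mu)\dd t.
\]
\end{proposition}
\begin{proof}
The function $Q$ is continuous, and it is subadditive by the $p$-triangle inequality and Minkowski's inequality in $\ell_{2/p}^n$. Assume $\mu\neq0$ and put $k_j:=K_{2^j}(\mu)$ for $j\in\Z$. Choose a flow with boundary $\mu$ whose cost in the definition of $k_j$ is at most $2k_j$. Split it into the flow $f_j$ of edges with $\norm{c_e}>2^j$ and the flow $g_j$ of the remaining edges. Then
\[
\len(f_j)\leq2k_j,\qquad\sum_{e\in g_j}\norm{c_e}\sigma(e)\leq2^{j+1}k_j.
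\]
By \eqref{eq:decay}, $\partial g_j\to0$ as $j\to-\infty$. For large $j$ the number $2k_j$ is smaller than every nonzero value of $\sigma$, so $\partial f_j=0$ and $\partial g_j=\mu$. Consequently $\mu=\sum_{j\in\Z}\eta_j$, where
\[
\eta_j:=\partial g_{j+1}-\partial g_j=\partial f_j-\partial f_{j+1}.
\]
Recall that $k_{j+1}\leq k_j$. The second expression shows that each coordinate $\eta_{j,i}$ is the boundary of a real flow of length at most $4k_j$. The first expression and the triangle inequality in $\ell_2^n$ give
\[
\Big(\sum_{i=1}^nW(\eta_{j,i})^2\Big)^{1/2}\leq\sum_{e\in g_j}\norm{c_e}\sigma(e)+\sum_{e\in g_{j+1}}\norm{c_e}\sigma(e)\leq6\cdot2^jk_j.
\]
Applying Lemma~\ref{lem:rounding} to each coordinate, we obtain
\[
Q(\eta_j)\leq3(6\cdot2^jk_j)^p(4k_j)^{1-p}\leq18\cdot2^{jp}k_j\leq36\int_{2^{j-1}}^{2^j}t^{p-1}K_t(\mu)\dd t.
\]
It remains to sum over $j$.
\end{proof}

\subsection{Flows controlled by cuts}\label{subsec:clusters}

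In this subsection $\rho$ is a metric on $\MM$. We fix $m\in\N$ and $\Lambda\geq2$, and we put
\begin{equation}\label{eq:parameters}
\lambda:=2^m,\qquad\kappa:=4(m+1)(1+\log\Lambda).
\end{equation}
The next lemma describes one round of clustering, from scale $r$ to scale $\lambda r$. Random partitions of a metric space usually lose the logarithm of the number of its points. We avoid this loss by letting a fraction $1/\Lambda$ of the support absorb the mass around it.

\begin{lemma}\label{lem:round}
Let $\nu$ be a charge and $r>0$. There are a random charge $\nu'$, a random flow $f$ and a random cut system $w$, taking finitely many values, such that $\nu=\nu'+\partial f$ and the following holds for every gauge $\omega$.
\begin{enumerate}[(i)]
\item\label{it:stretch} $\E D_w(x,y)\leq\kappa\min\{\rho(x,y),\lambda r\}$ for all $x,y\in\MM$.
\item\label{it:cost} $\sum_{e\in f}\omega(c_e)\max\{\rho(e),r\}\leq2r|\nu|_\omega+6[w,\nu]_\omega$.
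\item\label{it:rest} $\lambda r\,\E|\nu'|_\omega\leq\E[w,\nu]_\omega+\frac{\lambda r}{\Lambda}|\nu|_{\omega_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the support of $\nu$; we may assume that $X\neq\emptyset$. Let $\tau_z$, $z\in X$, be uniformly distributed on $[0,1]$, let $u$ be uniformly distributed on $[1,2]$, and let all these variables be independent. Put
\[
H:=\{z\in X\colon\tau_z<1/\Lambda\}.
\]
If $H\neq\emptyset$, let $h(x)$ be the point of $H$ nearest to $x$, ties being broken by a fixed order. For $0\leq i\leq m$ and $x\in\MM$ put $s_i:=2^ir$ and
\[
B_i(x):=\{z\in X\colon\rho(x,z)\leq us_i\}.
\]
We define a label $b_i(x)\in X\cup\{\circ,*\}$ as follows. It is $\circ$ if $B_i(x)$ is empty, and it is $*$ if $B_i(x)$ meets $H$. Otherwise it is the point $z\in B_i(x)$ with the least $\tau_z$. Since the sets $B_i(x)$ increase with $i$, the sequence $b_0(x),\ldots,b_m(x)$ consists of symbols $\circ$, then points of $X\setminus H$, then symbols $*$. Any of the three parts may be missing.

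A \emph{cell of level $i$} is a class of the equivalence relation
\[
x\sim y\iff b_l(x)=b_l(y)\text{ for all }i\leq l\leq m
\]
on the set $\{x\in\MM\colon b_i(x)\in X\}$. The common value of $b_i$ on the cell is its \emph{centre}. Let $w(S)$ be the sum of the numbers $s_i$ over those $i$ for which $S$ is a cell of level $i$.

The flow $f$ has edges of two kinds.
\begin{itemize}
\item For $x\in X$ we have $b_0(x)\neq\circ$. We include the edge $(\nu(x),x,x')$, where $x':=b_0(x)$ if $b_0(x)\in X$ and $x':=h(x)$ otherwise. Here $\rho(x,x')\leq2r$.
\item Let $S$ be a cell of level $i<m$ with centre $z$. Then $b_{i+1}$ is constant on $S$. We include the edge $(\nu(S),z,z')$, where $z'$ is the value of $b_{i+1}$ on $S$ if it belongs to $X$, and $z':=h(z)$ if it is $*$. Any point of $S$ lies within $2s_i$ of $z$. It also lies within $4s_i$ of $z'$ in the first case, and of $H$ in the second. Hence $\rho(z,z')\leq6s_i$.
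\end{itemize}
These estimates give \ref{it:cost}.

Each $x\in X$ determines a walk $x,b_0(x),b_1(x),\ldots$. It ends at $b_m(x)$ if $b_m(x)\in X$. Otherwise it ends at the point of $H$ nearest to the last point visited before the first label $*$. Let $\pi(x)$ be its end. If we send $\nu(x)$ along this walk for each $x\in X$ and add the contributions made within each cell, we get exactly $f$. Hence $\nu=\nu'+\partial f$, where $\nu':=\sum_{x\in X}\nu(x)\one_{\{\pi(x)\}}$. Outside $H$, the charge $\nu'$ is supported on the centres of the cells $S$ of level $m$, where it has the values $\nu(S)$. Since $s_m=\lambda r$ and $\omega\leq1$,
\[
\lambda r\,|\nu'|_\omega\leq[w,\nu]_\omega+\lambda r\,|H|.
\]
As $\E|H|=|\nu|_{\omega_0}/\Lambda$, this proves \ref{it:rest}.

To prove \ref{it:stretch}, fix $x,y\in\MM$. If all their labels agree, then $D_w(x,y)=0$. Otherwise let $i$ be the largest index with $b_i(x)\neq b_i(y)$. No cell of level greater than $i$ separates $x$ from $y$, and at most two cells of any other level do. Thus $D_w(x,y)\leq4s_i$. In all cases,
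\[
D_w(x,y)\leq4\lambda r\qquad\text{and}\qquad D_w(x,y)\leq4\sum_{i=0}^ms_i\one_{\{b_i(x)\neq b_i(y)\}}.
\]
So it suffices to show that for each $i$,
\begin{equation}\label{eq:separation}
\Prob\big(b_i(x)\neq b_i(y)\big)\leq(1+\log\Lambda)\frac{\rho(x,y)}{s_i}.
\end{equation}

If exactly one of the two labels is $*$, then $us_i$ lies between $\rho(x,H)$ and $\rho(y,H)$. Since $u$ is independent of $H$, this has probability at most $\rho(x,y)/s_i$.

Suppose that the labels differ and neither of them is $*$. Fix an enumeration $z_1,z_2,\ldots$ of $X$ along which $\min\{\rho(x,z_k),\rho(y,z_k)\}$ is nondecreasing. The set $B_i(x)\cup B_i(y)$ is a nonempty initial segment of this enumeration and it is disjoint from $H$. Let $z_k$ be its element with the least $\tau$. This point cannot belong to both $B_i(x)$ and $B_i(y)$, for then the labels would agree. Thus the following two independent events occur:
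\begin{itemize}
\item $us_i$ lies between $\rho(x,z_k)$ and $\rho(y,z_k)$;
\item $\tau_{z_k}=\min\{\tau_{z_1},\ldots,\tau_{z_k}\}\geq1/\Lambda$.
\end{itemize}
The first has probability at most $\rho(x,y)/s_i$ and the second has probability $(1-1/\Lambda)^k/k$. Since $\sum_{k\geq1}(1-1/\Lambda)^k/k=\log\Lambda$, we obtain \eqref{eq:separation}.
\end{proof}

We now iterate the lemma. The edges created in one round cross the cuts of all later rounds, which produces errors. These errors are summable when $\sigma$ is a proper power of $\rho$.

\begin{proposition}\label{prop:iteration}
Suppose that $\sigma=\rho^\theta$ with $\theta\in(0,1)$ and that the parameters in \eqref{eq:parameters} satisfy
\begin{equation}\label{eq:conditions}
\lambda^\theta\geq2,\qquad32\kappa\lambda^{\theta-1}\leq1,\qquad\Lambda\geq12\lambda.
\end{equation}
Put $\Gamma:=4\kappa\lambda$. Then for every flow $g$ and every $t>0$,
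\[
K_t(\partial g)\leq14\,\Gamma L_t(\partial g)+168\,\Gamma\frac{\lambda}{\Lambda}\len(g).
\]
\end{proposition}
\begin{proof}
Fix $r_0>0$, put $r_j:=\lambda^jr_0$, and choose $J\in\N$ so that $r_J$ is at least the diameter of $(\MM,\rho)$. Put $\nu_0:=\partial g$. For $0\leq j<J$, conditionally on the previous rounds, apply Lemma~\ref{lem:round} to $\nu_j$ and $r_j$. Call the results $\nu_{j+1}$, $f_j$ and $w_j$. Consider the deterministic cut system
\[
w:=\sum_{j<J}r_j^{\theta-1}\,\E w_j.
\]
By \ref{it:stretch}, for $x\neq y$ and $s:=\rho(x,y)$ we have
\begin{equation}\label{eq:admissible}
D_w(x,y)\leq\kappa\sum_{\lambda r_j\leq s}\lambda r_j^\theta+\kappa\sum_{\lambda r_j>s}s\,r_j^{\theta-1}\leq4\kappa\lambda^{1-\theta}s^\theta\leq\Gamma\sigma(x,y).
\end{equation}
Indeed, by \eqref{eq:conditions} both sums are geometric with ratio at most $1/2$, and their largest terms are at most $\lambda^{1-\theta}s^\theta$.

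For a gauge $\omega$ put
\begin{gather*}
A_\omega:=\sum_{j\leq J}r_j^\theta\,\E|\nu_j|_\omega,\qquad Y_\omega:=\sum_{j<J}r_j^{\theta-1}\,\E[w_j,\nu_j]_\omega,\\
P_{\omega,j}:=\E\sum_{e\in f_j}\omega(c_e)\max\{\rho(e),r_j\},\qquad P_\omega:=\sum_{j<J}r_j^{\theta-1}P_{\omega,j}.
\end{gather*}
Write $\eta:=r_0^\theta|\MM|$. Properties \ref{it:cost} and \ref{it:rest} give
\begin{equation}\label{eq:PA}
P_\omega\leq2A_\omega+6Y_\omega,\qquad A_\omega\leq\eta+\lambda^{\theta-1}Y_\omega+\frac\lambda\Lambda A_{\omega_0}.
\end{equation}
Next, $\nu_j=\partial g-\sum_{i<j}\partial f_i$, and the flows $f_i$ with $i<j$ are determined before $w_j$ is drawn. So Fact~\ref{fact:weak} and \ref{it:stretch} imply
\[
\E[w_j,\nu_j]_\omega\leq\E[w_j,\partial g]_\omega+\kappa\sum_{i<j}P_{\omega,i}.
\]
We multiply by $r_j^{\theta-1}$ and sum over $j$. Since $\sum_{j>i}r_j^{\theta-1}\leq2\lambda^{\theta-1}r_i^{\theta-1}$, we get from \eqref{eq:conditions} that
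\begin{equation}\label{eq:Y}
Y_\omega\leq[w,\partial g]_\omega+2\kappa\lambda^{\theta-1}P_\omega\leq[w,\partial g]_\omega+\tfrac1{16}P_\omega.
\end{equation}
As $3\lambda^{\theta-1}\leq1$, inequalities \eqref{eq:PA} and \eqref{eq:Y} yield
\[
A_\omega+P_\omega\leq3A_\omega+6Y_\omega\leq3\eta+7[w,\partial g]_\omega+\tfrac7{16}P_\omega+3\frac\lambda\Lambda A_{\omega_0},
\]
and therefore
\begin{equation}\label{eq:master}
A_\omega+P_\omega\leq6\eta+14[w,\partial g]_\omega+6\frac\lambda\Lambda A_{\omega_0}.
\end{equation}

The random objects do not depend on the gauge, so we may use \eqref{eq:master} twice. First take $\omega=\omega_0$. By Fact~\ref{fact:weak} and \eqref{eq:admissible} we have $[w,\partial g]_{\omega_0}\leq\Gamma\len(g)$. Since $6\lambda/\Lambda\leq1/2$, it follows that
\[
A_{\omega_0}\leq12\eta+28\,\Gamma\len(g).
\]
Now take $\omega=\omega_t$. By \eqref{eq:admissible} we have $[w,\partial g]_{\omega_t}\leq\Gamma L_t(\partial g)$, and so
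\begin{equation}\label{eq:final}
A_{\omega_t}+P_{\omega_t}\leq12\eta+14\,\Gamma L_t(\partial g)+168\,\Gamma\frac\lambda\Lambda\len(g).
\end{equation}

Finally, consider the flow formed by $f_0,\ldots,f_{J-1}$ and the edges $(\nu_J(x),x,0)$, $x\in\MM$. Its boundary is $\partial g$. We have $\sigma(e)\leq r_j^{\theta-1}\max\{\rho(e),r_j\}$ for $e\in f_j$, and $\sigma(x,0)\leq r_J^\theta$ for all $x$. Hence the expected cost of this flow in the definition of $K_t$ is at most $P_{\omega_t}+A_{\omega_t}$. Thus $K_t(\partial g)$ is bounded by the right-hand side of \eqref{eq:final}, and we let $r_0\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:duality}}\label{subsec:proof}

The idea is to compare $K_t$ with $K_{t/R}$ for a large $R$. Proposition~\ref{prop:iteration} gains a factor almost $R$ in this comparison, while the change of variable in the integral costs only $R^p$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
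Put $\rho:=d^q$ and $\theta:=p/q$, so that $\rho$ is a metric and $\sigma=\rho^\theta$. Fix $N\in\N$ with $N(1-p)\geq2$. For $m\in\N$ put
\[
\lambda:=2^m,\qquad R:=\lambda^N,\qquad\Lambda:=\lambda R,
\]
and let $\kappa$ and $\Gamma$ be as above. Then $\kappa=O(m^2)$ as $m\to\infty$. So we can fix $m$, depending only on $p$ and $q$, for which \eqref{eq:conditions} holds and
\begin{equation}\label{eq:absorb}
183\,\Gamma R^{p-1}\leq732\,\kappa/\lambda\leq1/2.
\end{equation}

Let $\mu$ be a charge and $t>0$. Take any flow $f$ with $\partial f=\mu$ and put
\[
k:=\sum_{e\in f}\omega_{t/R}(c_e)\sigma(e).
\]
Let $g$ consist of the edges of $f$ with $\norm{c_e}>t/R$, so that $\len(g)\leq k$. The other edges satisfy $\omega_t(c_e)=\omega_{t/R}(c_e)/R$, whence
\[
L_t(\mu-\partial g)\leq K_t(\mu-\partial g)\leq k/R.
\]
By subadditivity and Proposition~\ref{prop:iteration},
\[
K_t(\mu)\leq\frac kR+14\,\Gamma\Big(L_t(\mu)+\frac kR\Big)+168\,\Gamma\frac kR\leq14\,\Gamma L_t(\mu)+183\,\Gamma\frac kR.
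\]
Taking the infimum over $f$, we arrive at
\[
K_t(\mu)\leq14\,\Gamma L_t(\mu)+\frac{183\,\Gamma}{R}K_{t/R}(\mu),\qquad t>0.
\]
The integral $I:=\int_0^\infty t^{p-1}K_t(\mu)\dd t$ is finite by \eqref{eq:decay}, and $\int_0^\infty t^{p-1}K_{t/R}(\mu)\dd t=R^pI$. Therefore, by \eqref{eq:absorb},
\[
I\leq14\,\Gamma\int_0^\infty t^{p-1}L_t(\mu)\dd t+\frac I2.
\]
This proves \ref{it:vector} with $C=28\,\Gamma$.

The second inequality in \ref{it:scalar} follows from \ref{it:vector} and Proposition~\ref{prop:synthesis} with $n=1$. For the first one, let $f$ be the flow given by an optimal tree in Theorem~\ref{thm:tree}. Then $L_t(\mu)\leq\sum_{e\in f}\omega_t(c_e)\sigma(e)$ for all $t>0$, and it suffices to integrate using
\[
\int_0^\infty t^{p-1}\omega_t(c)\dd t=\frac{|c|^p}{p(1-p)}.\qedhere
\]
\end{proof}

\section{Cotype and Ribe's theorem}\label{sec:cotype}

We now draw the consequences announced in the Introduction. Subsection~\ref{subsec:cotype} deals with the linear structure of $\F_p(\MM)$ and Subsection~\ref{subsec:ribe} with Lipschitz isomorphisms.

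\subsection{Cotype of \texorpdfstring{$\F_p(\MM)$}{Fp(M)}}\label{subsec:cotype}

The advantage of $L_t$ over the norm is that it is a supremum, so one cut system can be tested against all choices of signs at once.

\begin{lemma}\label{lem:signs}
In the setting of Section~\ref{sec:duality}, let $\mu=(\mu_1,\ldots,\mu_n)$ be a charge with values in $\ell_2^n$. Then for every $t>0$,
\[
L_t(\mu)\leq\frac{32}3\,\E L_t\Big(\sum_{i=1}^n\varepsilon_i\mu_i\Big).
\]
\end{lemma}
\begin{proof}
For $v\in\ell_2^n$, the variable $\xi:=\sum_i\varepsilon_iv_i$ satisfies $\E\xi^2=\norm{v}^2$ and $\E\xi^4\leq3\norm{v}^4$. The Paley--Zygmund inequality gives $\Prob(|\xi|\geq\norm{v}/2)\geq3/16$, and hence $\E\,\omega_t(\xi)\geq\frac3{32}\omega_t(v)$. Apply this to $v=\mu(S)$ for each $S\subset\MM$. If $D_w\leq\sigma$, we obtain
\[
\frac3{32}[w,\mu]_{\omega_t}\leq\E\Big[w,\sum_i\varepsilon_i\mu_i\Big]_{\omega_t}\leq\E L_t\Big(\sum_i\varepsilon_i\mu_i\Big).\qedhere
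\]
\end{proof}

\begin{theorem}\label{thm:cotype}
Let $0<p<q\leq1$. There is $C_{p,q}$ such that for every pointed $q$-metric space $\MM$ and all $\mu_1,\ldots,\mu_n\in\F_p(\MM)$,
\[
\Big(\sum_{i=1}^n\norm{\mu_i}^2\Big)^{1/2}\leq C_{p,q}\Big(\E\Big\|\sum_{i=1}^n\varepsilon_i\mu_i\Big\|^p\Big)^{1/p}.
\]
In particular, $\F_p(\MM)$ has cotype $2$ with constant $C_{p,q}$.
\end{theorem}
\begin{proof}
Assume first that $\MM$ is finite, with at least two points, and put $\mu:=(\mu_1,\ldots,\mu_n)$. We apply in turn Proposition~\ref{prop:synthesis}, Theorem~\ref{thm:duality}\ref{it:vector}, Lemma~\ref{lem:signs} and the first inequality of Theorem~\ref{thm:duality}\ref{it:scalar}:
\[\begin{split}
\Big(\sum_i\norm{\mu_i}^2\Big)^{p/2}&\leq36\int_0^\infty t^{p-1}K_t(\mu)\dd t\leq36\,C\int_0^\infty t^{p-1}L_t(\mu)\dd t\\
&\leq384\,C\,\E\int_0^\infty t^{p-1}L_t\Big(\sum_i\varepsilon_i\mu_i\Big)\dd t\leq\frac{384\,C}{p(1-p)}\,\E\Big\|\sum_i\varepsilon_i\mu_i\Big\|^p.
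\end{split}\]

In general we may assume, by density, that the vectors $\mu_i$ are finitely supported. Given $\eta>0$, Fact~\ref{fact:finite} provides a finite set $\NN\subset\MM$ containing $0$ and all the supports such that
\[
\Big\|\sum_i\varepsilon_i\mu_i\Big\|_{\F_p(\NN)}\leq\Big\|\sum_i\varepsilon_i\mu_i\Big\|_{\F_p(\MM)}+\eta
\]
for each of the $2^n$ choices of signs. Since $\norm{\mu_i}_{\F_p(\MM)}\leq\norm{\mu_i}_{\F_p(\NN)}$, it remains to apply the finite case to $\NN$ and let $\eta\to0$. The last assertion holds because the $p$-th moment is dominated by the second one.
\end{proof}

The following answers the first problem from the Introduction in a quantitative form.

\begin{corollary}\label{cor:distortion}
Let $0<p<q\leq1$, let $\MM$ be a $q$-metric space and let $2\leq s\leq\infty$. Every linear embedding of $\ell_s^n$ into $\F_p(\MM)$ has distortion at least $n^{1/2-1/s}/C_{p,q}$.
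\end{corollary}
\begin{proof}
Suppose that $\norm{x}\leq\norm{Ux}\leq D\norm{x}$ for $x\in\ell_s^n$. Theorem~\ref{thm:cotype}, applied to the images of the unit vectors, gives $n^{1/2}\leq C_{p,q}Dn^{1/s}$.
\end{proof}

\begin{remark}
For infinite $\MM$ the order of growth in Corollary~\ref{cor:distortion} is optimal. Indeed, $\F_p(\MM)$ then contains $\ell_p$ by \cite{AACD2}, so by Khintchine's inequality it contains the spaces $\ell_2^n$ uniformly. The distance from $\ell_2^n$ to $\ell_s^n$ is $n^{1/2-1/s}$. For $p=1$ the situation is opposite, as $\F_1(\ell_\infty^n)$ contains $\ell_\infty^n$ linearly and isometrically \cite{GK}.
\end{remark}

\subsection{Failure of Ribe's theorem}\label{subsec:ribe}

The Lipschitz isomorphism used below is the one from \cite{GK,AK}. What is new is that it destroys a local property.

\begin{theorem}\label{thm:ribe}
Let $p\in(0,1)$ and $X:=\F_p(C[0,1])$. Then $X$ is a separable $p$-Banach space of cotype $2$ with the following properties.
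\begin{enumerate}[(a)]
\item Every separable metric space is isometric to a subset of $X$.
\item $X$ is Lipschitz isomorphic, with distortion at most $3^{1/p}$, to a separable $p$-Banach space $Y$ which contains $C[0,1]$ as a complemented subspace.
\end{enumerate}
In particular, $Y$ has no finite cotype and is not crudely finitely representable in $X$.
\end{theorem}
\begin{proof}
Write $Z:=C[0,1]$. The space $X$ is separable because $Z$ is, and it has cotype $2$ by Theorem~\ref{thm:cotype} with $q=1$. Every separable metric space embeds isometrically into $Z$ by the Banach--Mazur theorem, and $\delta\colon Z\to X$ is an isometry. This gives (a).

Since $Z$ is also a $p$-Banach space, there is a linear contraction $\beta\colon X\to Z$ such that $\beta\circ\delta$ is the identity. Let $Y:=Z\oplus\ker\beta$ with $\norm{(z,u)}^p:=\norm{z}^p+\norm{u}^p$. The map $\Phi\colon Y\to X$ given by $\Phi(z,u):=\delta(z)+u$ is $1$-Lipschitz. It is a bijection, with inverse $\mu\mapsto(\beta\mu,\mu-\delta(\beta\mu))$. For $\mu,\mu'\in X$ we have
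\[
\norm{\Phi^{-1}(\mu)-\Phi^{-1}(\mu')}^p\leq2\norm{\beta(\mu-\mu')}^p+\norm{\mu-\mu'}^p\leq3\norm{\mu-\mu'}^p,
\]
which proves (b). Finally, $Y$ contains every $\ell_\infty^n$ isometrically. So it has no finite cotype, and therefore it cannot be crudely finitely representable in $X$.
\end{proof}

\begin{remark}
The spaces $X$ and $Y$ show that cotype of $p$-Banach spaces has no bi-Lipschitz invariant metric characterization when $p<1$. In particular, the equivalence of Rademacher and metric cotype from \cite{MN} does not extend to them. The linearization theorem of \cite{HM} does not extend either: $c_0$ is isometric to a subset of $X$, but it is not crudely finitely representable in $X$.
\end{remark}

\section{Open questions}\label{sec:open}

The assumption $q>p$ enters our argument only through Proposition~\ref{prop:iteration}, where it makes the errors from different scales summable. For $q=p$ the Schur $p$-property may fail, since $L_p[0,1]$ is then a Lipschitz-free $p$-space \cite{AACD}. This example has cotype $2$, and we know of no example which does not.

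\begin{question}
Let $p\in(0,1)$. Does $\F_p(\MM)$ have cotype $2$ for every $p$-metric space $\MM$? Does Theorem~\ref{thm:duality} hold for $q=p$?
\end{question}

The best constants $C_{p,1}$ in Theorem~\ref{thm:cotype} must be unbounded as $p\to1$, because on a finite metric space the norm of $\F_p$ converges to that of $\F_1$. We made no attempt to optimize them.

\begin{question}
What is the order of growth of the best constant $C_{p,1}$ as $p\to1$?
\end{question}

Finally, the space in Theorem~\ref{thm:ribe} depends on $p$. It would be interesting to know how close to local convexity one example can be.

\begin{question}
Is there a quasi-Banach space of finite cotype which admits an equivalent $p$-norm for every $p<1$ and contains a bi-Lipschitz copy of $c_0$?
\end{question}

\end{document}
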